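\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rdN}{(\rr^3)^N}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vip}{\vskip.15cm}

\begin{document}

\title[A short proof of propagation of chaos]{A short proof of the propagation of chaos for the
Boltzmann equation with moderately soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
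Fournier and Mischler proved that Kac's particle system is entropically chaotic for moderately soft
potentials, $\gamma\in(-2,0)$. We give a shorter proof, based on two elementary inequalities. First, a
single collision, performed with a suitable probability, does not increase the Fisher information.
Second, the Fisher information of $N$ particles bounds the $L^3$ norm of their mollified empirical
measure. The limit $N\to\infty$ then follows from Ascoli's theorem and the known uniqueness for the
Boltzmann equation.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The homogeneous Boltzmann equation}
The velocity distribution $f_t$ of a spatially homogeneous rarefied gas is governed by
\begin{equation}\label{be}
\partial_tf_t(v)=\int_{\rr^3}\int_{\Sp}\big[f_t(v')f_t(v_*')-f_t(v)f_t(v_*)\big]
B(v-v_*,\sigma)\dd\sigma\dd v_*,
\end{equation}
where
$$
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
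$$
Let $\theta$ be the angle between $z$ and $\sigma$. Throughout, the kernel is that of an inverse power
law in the moderately soft range: for some $c_2>c_1>0$,
\begin{equation}\label{hyp}
B(z,\sigma)\sin\theta=|z|^\gamma\beta(\theta),\quad
c_1\le\theta^{1+\nu}\beta(\theta)\le c_2,\quad \gamma\in(-2,0),\quad \nu=\frac{1-\gamma}2 .
\end{equation}
In particular $\int_0^\pi\theta^2\beta(\theta)\dd\theta<\infty$. We write
$m_2(\mu)=\int|v|^2\mu(\mathrm{d}v)$ and normalize the conserved quantities:
\begin{equation}\label{norm}
\int_{\rr^3}f_t(v)\dd v=1,\qquad \int_{\rr^3}vf_t(v)\dd v=0,\qquad m_2(f_t)=3 .
\end{equation}
The entropy and the Fisher information of a density $F$ on $\rr^n$ are
$$
H(F)=\int F\log F,\qquad I(F)=\int\frac{|\nabla F|^2}F=4\int|\nabla\sqrt F|^2,
$$
with $I(F)=\infty$ unless $\sqrt F\in H^1(\rr^n)$. On $\rdN$ we set $H_N=H/N$ and $I_N=I/N$.

\subsection{The Kac particle system}
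For $v\in\rdN$, let $v'_{ij}$ be obtained from $v$ by replacing $(v_i,v_j)$ with the corresponding
pair $(v',v_*')$. Kac's model \cite{Kac} has generator
$$
\cL_N\Phi(v)=\frac1{2(N-1)}\sum_{i\ne j}\int_{\Sp}\big[\Phi(v'_{ij})-\Phi(v)\big]
B(v_i-v_j,\sigma)\dd\sigma .
$$
The integral is a principal value at $\theta=0$ (see Section~\ref{s:boltz}), and it is $0$ when
$v_i=v_j$. By a \emph{Kac particle system} we mean a c\`adl\`ag $\rdN$-valued process
$(\bV^N_t)_{t\ge0}$ such that
\begin{equation}\label{mp}
M^\Phi_t=\Phi(\bV^N_t)-\Phi(\bV^N_0)-\int_0^t\cL_N\Phi(\bV^N_s)\dd s
\end{equation}
is a martingale for every $\Phi\in C_b^2(\rdN)$. Remark~\ref{r:sde} gives the link with stochastic
differential equations. We denote by $F^N_t$ the law of $\bV^N_t$.

\subsection{Propagation of chaos}
Let $F^N$ be symmetric probability measures on $\rdN$, that is, invariant under permutations of the
particles, and let $g$ be a probability density on $\rr^3$. The sequence $(F^N)$ is
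\emph{$g$-chaotic} if, for each $\ell\ge1$, the marginal of the first $\ell$ particles tends weakly to
$g^{\otimes\ell}$. It is \emph{entropically $g$-chaotic} if moreover $H_N(F^N)\to H(g)$. The same
words apply to random vectors with these laws. The empirical measure of $v\in\rdN$ is
$\mu_v=N^{-1}\sum_i\delta_{v_i}$.

\subsection{Main result}
We prove the following statement, which is \cite[Theorem 1.1]{FM}.

\begin{thm}[Fournier--Mischler]\label{main}
Assume \eqref{hyp}. Let $f_0\ge0$ satisfy \eqref{norm} and $I(f_0)<\infty$. Let
$f\in C([0,\infty);L^1(\rr^3))$ be the unique weak solution of \eqref{be} starting from $f_0$ that
satisfies \eqref{norm} and has nonincreasing Fisher information. For each $N\ge2$ there is a Kac
particle system $(\bV^N_t)_{t\ge0}$ with initial law $f_0^{\otimes N}$, such that
$(\bV^N_t)_{N\ge2}$ is entropically $f_t$-chaotic for every $t\ge0$.
\end{thm}

We also obtain that $\mu_{\bV^N_t}\to f_t$ in probability, locally uniformly in time. The chaos of
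whole trajectories, which is a separate result of \cite{FM}, is not addressed here.

\vip
For Maxwell molecules, hard spheres and hard potentials, propagation of chaos is due to Kac
\cite{Kac}, Sznitman \cite{Sz}, Graham--M\'el\'eard \cite{GM}, Mischler--Mouhot \cite{MM} and
Heydecker \cite{Hey}, among others. Soft potentials came within reach when Guillen--Silvestre \cite{GS}
and Imbert--Silvestre--Villani \cite{ISV} showed that the Fisher information decays along the Landau
and Boltzmann equations. Carrillo--Guo \cite{CG} carried this decay over to the particle system for the
Landau equation, and Tabary \cite{Tab} used it to prove chaos in that setting. Since \cite{FM},
Liu--Xu--Zhang \cite{LXZ} have obtained a rate of convergence for $\gamma\in(-1,0)$, under extra moment
assumptions. They also report an extension of \cite{FM} to $\gamma\in(-3,-2]$, due to Tabary, which
uses the dissipation of the Fisher information.

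\subsection{Strategy of the proof}
From \cite{FM}, and from the earlier work \cite{FHM}, we keep the idea of combining a bound on
$I_N(F^N_t)$ with a uniqueness theorem for the limit equation. In \cite{FM}, the bound is deduced from
\cite{ISV}. The empirical measures of the trajectories are then shown to be tight, their limits are
shown to solve a singular nonlinear martingale problem, the regularity of these limits comes from the
level-3 Fisher information of \cite{HM}, and the martingale problem is shown to have a unique regular
solution. We replace these steps with three short arguments.

\vip
(a) \emph{One collision does not increase $I$} (Proposition~\ref{p:one}). With a cutoff, $F^N_t$ is a
mixture of the laws obtained after finitely many collisions, so the bound follows by convexity. No time
derivative is taken, and no regularity theory for the master equation is needed. The splitting of the
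gradient and the spherical estimates in our proof are a discrete-time version of those of \cite{ISV};
we give them in full. Using convexity over successive collisions goes back to McKean \cite{McK}. A
continuous-time contraction for bounded kernels appears in \cite[Lemma 5.1]{LPZ}.

\vip
(b) \emph{$I_N$ bounds the mollified empirical measure in $L^3$} (Lemma~\ref{l:L3}). The proof is a
few lines of successive conditioning, a standard device in information theory, and it replaces the
level-3 theory. Lebesgue norms of mollified empirical measures were used for related problems in
\cite{FH,Xu,LXZ}.

\vip
(c) \emph{The limit $N\to\infty$ is deterministic} (Lemma~\ref{l:det}). By (b), with high probability
the curve $t\mapsto\mu_{\bV^N_t}$ almost solves \eqref{be} and satisfies an $L^3$ bound. Ascoli's
theorem forces every such curve to be close to $f$. As in \cite{Tab}, only this curve of measures is
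considered. Its weak equation has a continuous kernel, so no singularity is met in the limit.

\vip
The entropies then converge by the HWI argument of Hauray--Mischler \cite{HM}, which we reproduce.
Apart from textbook material, the only result we quote is the uniqueness theorem of Fournier--Gu\'erin
\cite{FG} for \eqref{be}, on which the definition of $f$ already relies.

\subsection{Plan of the paper}
Section~\ref{s:fisher} proves the inequalities (a) and (b), and Section~\ref{s:boltz} the
deterministic statement (c). The particle system is built in Section~\ref{s:kac} and its convergence is
shown in Section~\ref{s:conv}. Section~\ref{s:ent} completes the proof of Theorem~\ref{main}.

\section{The Fisher information}\label{s:fisher}

Recall that $I$ is convex and weakly lower semicontinuous on probability measures, and that
$I(g^{\otimes N})=NI(g)$. For $g\ge0$ on $\rr^3$ and $w\in\rr^3$, the Sobolev and Hardy inequalities
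applied to $\sqrt g$ read
\begin{equation}\label{sob}
\|g\|_{L^3}\le C_0I(g),\qquad \int_{\rr^3}\frac{g(v)}{|v-w|^2}\dd v\le I(g).
\end{equation}

Fix a measurable $k\ge0$ with $\int_{\Sp}k(\omega\cdot\sigma)\dd\sigma=1$ for $\omega\in\Sp$, and put
$$
\kappa=\int_{\Sp}\big(1-(\omega\cdot\sigma)^2\big)k(\omega\cdot\sigma)\dd\sigma .
$$
For a function $u$ on $\Sp$, let $\delta u=u(\sigma)-u(\omega)$. The symbol $\iint$ stands for
integration against $k(\omega\cdot\sigma)\dd\sigma\dd\omega$. We write $L=x\times\nabla_x$, so that
$|Lu|$ is the length of the spherical gradient of $u$.

\begin{lemma}\label{l:poinc}
If $u\in C^1(\Sp)$ is even, then $\iint(\delta u)^2\le\frac\kappa2\int_{\Sp}|Lu|^2\dd\omega$.
\end{lemma}

\begin{proof}
For a rotation $O$, the function $u_O(s)=u(O(\cos s,\sin s,0))$ is $\pi$-periodic. Since
$|e^{2in\theta}-1|\le2|n|\sin\theta$ for $n\in\mathbb{Z}$ and $\theta\in[0,\pi]$, Parseval's identity
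gives
$$
\int_0^\pi|u_O(s+\theta)-u_O(s)|^2\dd s\le\sin^2\theta\int_0^\pi|u_O'(s)|^2\dd s .
$$
Take $O$ uniformly distributed. On the left, $u$ is evaluated at a uniform pair of points at angle
$\theta$. On the right, it is differentiated at a uniform point in a uniform tangent direction, so the
mean of $|u_O'(s)|^2$ is half the mean of $|Lu|^2$. It remains to integrate against
$2\pi k(\cos\theta)\sin\theta\dd\theta$.
\end{proof}

Next, let $a\in C^1([0,\infty))$ satisfy
\begin{equation}\label{a}
0<a(r)\le1-\gamma^2/4,\qquad r|a'(r)|\le|\gamma|a(r).
\end{equation}
Letting particles $i$ and $j$ collide with probability $a=a(|v_i-v_j|)$ defines the Markov operator
$$
P_{ij}F(v)=(1-a)F(v)+a\int_{\Sp}F(v'_{ij})\,k\Big(\frac{v_i-v_j}{|v_i-v_j|}\cdot\sigma\Big)\dd\sigma .
$$
It is self-adjoint for the Lebesgue measure, as the coordinates used below make clear. Hence $P_{ij}F$
is also the law, after this step, of a system with initial law $F$.

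\begin{prop}\label{p:one}
For every symmetric probability density $F$ on $\rdN$, we have $I(P_{ij}F)\le I(F)$.
\end{prop}

\begin{proof}
Take $(i,j)=(1,2)$ and write $P=P_{12}$, $G=PF$. Convolving $F$ with a small Gaussian does not increase
$I$, and $P$ is continuous on $L^1$. By lower semicontinuity, we may thus assume that $F$ is smooth and
positive. We use the orthogonal coordinates
$$
x=\frac{v_1-v_2}{\sqrt2}=r\omega,\qquad y=\Big(\frac{v_1+v_2}{\sqrt2},v_3,\dots,v_N\Big).
$$
A collision replaces $\omega$ with $\sigma$ and leaves $r$ and $y$ fixed. By symmetry, $F$ is even in
$\omega$. From now on $a$ means $a(\sqrt2r)$ and $a'$ its derivative in $r$, so \eqref{a} still holds.
We have
$$
P=(1-a)\,\mathrm{Id}+aK,\qquad Ku(\omega)=\int_{\Sp}u(\sigma)k(\omega\cdot\sigma)\dd\sigma .
$$
Since $K$ commutes with rotations, $G$ is $C^1$ on $\{x\ne0\}$, and there
$$
\nabla_yG=P\nabla_yF,\qquad LG=PLF,\qquad \partial_rG=P\partial_rF+a'(KF-F).
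$$
The set $\{x=0\}$ can be ignored in $I(G)$, because almost all lines with a given direction miss it.

Fix $r>0$ and $y$. Single integrals below are over $\omega\in\Sp$, and $J=\int|LF|^2/F$. We claim that
\begin{align}
\int\frac{|\nabla_yG|^2}G&\le\int\frac{|\nabla_yF|^2}F,\label{e1}\\
\int\frac{|LG|^2}G&\le J-\frac{a\kappa}2J,\label{e2}\\
\int\frac{|\partial_rG|^2}G&\le\int\frac{|\partial_rF|^2}F+\frac{a\kappa}{2r^2}J.\label{e3}
\end{align}
As $|\nabla G|^2=|\nabla_yG|^2+r^{-2}|LG|^2+|\partial_rG|^2$, the gain in \eqref{e2} cancels the loss
in \eqref{e3}. The result then follows by integrating against $r^2\dd r\dd y$.

\vip
\emph{Step 1.} By Cauchy--Schwarz, $|P\nabla_yF|^2/PF\le P(|\nabla_yF|^2/F)$. Since $P$ preserves
integrals over the sphere, \eqref{e1} follows.

\vip
\emph{Step 2.} Both $LG(\omega)$ and $LF(\omega)$ are orthogonal to $\omega$. In the identity $LG=PLF$
we may therefore project each $LF(\sigma)$ onto $\omega^\perp$ before using Cauchy--Schwarz. This gives
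$$
\int\frac{|LG|^2}G\le(1-a)J+a\iint\frac{|LF(\sigma)|^2-(\omega\cdot LF(\sigma))^2}{F(\sigma)} .
$$
Since $LF(\sigma)\perp\sigma$, we have
$\int(\omega\cdot LF(\sigma))^2k(\omega\cdot\sigma)\dd\omega=\frac\kappa2|LF(\sigma)|^2$. This proves
\eqref{e2}.

\vip
\emph{Step 3.} Let $\eta=\partial_rG/G$. Because $P$ and $K$ are self-adjoint on the sphere,
$$
\int\frac{|\partial_rG|^2}G=\int\big(2\eta\,\partial_rG-G\eta^2\big)
=\int\big(2\,\partial_rF\,P\eta-FP(\eta^2)\big)-a'\iint\delta\eta\,\delta F .
$$
Now $2\,\partial_rF\,P\eta\le|\partial_rF|^2/F+F(P\eta)^2$, and
$$
P(\eta^2)-(P\eta)^2=a\int(\delta\eta)^2k\dd\sigma-a^2\Big(\int\delta\eta\,k\dd\sigma\Big)^2
\ge a(1-a)\int(\delta\eta)^2k\dd\sigma .
$$
Put $\bar F=(F(\omega)+F(\sigma))/2$. Symmetrizing in $(\omega,\sigma)$, then maximizing over the
value of $\delta\eta$, we get
\begin{align*}
\int\frac{|\partial_rG|^2}G-\int\frac{|\partial_rF|^2}F
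&\le\iint\Big(-a'\,\delta\eta\,\delta F-a(1-a)\bar F(\delta\eta)^2\Big)\\
&\le\frac{(a')^2}{a(1-a)}\iint\frac{(\delta F)^2}{4\bar F}
\le\frac{4a}{r^2}\iint\big(\delta\sqrt F\big)^2 .
\end{align*}
The last inequality uses \eqref{a} and $(\delta F)^2\le4\bar F(\delta\sqrt F)^2$. By
Lemma~\ref{l:poinc}, the last double integral is at most $\kappa J/8$, which proves \eqref{e3}.
\end{proof}

We turn to the second inequality. Let $\rho_N$ be the uniform probability density on the centered ball
of $\rr^3$ with volume $N^{-1/2}$.

\begin{lemma}\label{l:L3}
If $\bV=(V_1,\dots,V_N)$ has density $F$, then $\E\|\mu_{\bV}*\rho_N\|_{L^3}\le C_0I_N(F)+1$.
\end{lemma}

\begin{proof}
Let $g_j$ be the conditional density of $V_j$ given $V_1,\dots,V_{j-1}$, and let
$g=N^{-1}\sum_jg_j$. Minkowski's integral inequality and \eqref{sob} give
$$
\E\|g_j\|_{L^3}\le\int\|F\|_{L^3(\mathrm{d}v_j)}\prod_{i\ne j}\mathrm{d}v_i
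\le C_0\int\frac{|\nabla_{v_j}F|^2}F .
$$
Hence $\E\|g*\rho_N\|_{L^3}\le\E\|g\|_{L^3}\le C_0I_N(F)$. The remainder $U=(\mu_{\bV}-g)*\rho_N$ is
$$
U(x)=\frac1N\sum_{j=1}^N\Big(\rho_N(x-V_j)-\E\big[\rho_N(x-V_j)\,\big|\,V_1,\dots,V_{j-1}\big]\Big).
$$
For each $x$ the summands are martingale differences, so
$\E\|U\|_{L^2}^2\le N^{-1}\|\rho_N\|_{L^2}^2=N^{-1/2}$. Also
$|U|\le\|\rho_N\|_{L^\infty}=N^{1/2}$. Therefore $\E\|U\|_{L^3}^3\le1$.
\end{proof}

\section{Weak and approximate solutions of the Boltzmann equation}\label{s:boltz}

Let $z=v-v_*\ne0$, and let $(\theta,\varphi)$ be polar coordinates for $\sigma$ with axis $z$. Then
$B\dd\sigma=|z|^\gamma\beta(\theta)\dd\theta\dd\varphi$, and the increment $h=v'-v=v_*-v_*'$ satisfies
\begin{equation}\label{h}
|h|=|z|\sin(\theta/2),\qquad \int_0^{2\pi}h\dd\varphi=-\pi(1-\cos\theta)z .
\end{equation}
For $\Psi\in C^2_b(\rr^6)$, set $S_\theta\Psi=\int_0^{2\pi}[\Psi(v',v_*')-\Psi(v,v_*)]\dd\varphi$. This
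function is continuous on $\{v\ne v_*\}$, and Taylor's formula with \eqref{h} gives
\begin{equation}\label{taylor}
|S_\theta\Psi|\le C\theta^2\big(|z|\,|\nabla_v\Psi-\nabla_{v_*}\Psi|+|z|^2\|D^2\Psi\|_\infty\big).
\end{equation}
So $\int_0^\pi S_\theta\Psi\,\beta(\theta)\dd\theta$ converges absolutely, which defines our principal
values. In particular, for $\Phi\in C^2_b(\rdN)$, the function $\cL_N\Phi$ is continuous where the
$v_i$ are distinct, and
\begin{equation}\label{LN}
|\cL_N\Phi(v)|\le C_{N,\Phi}\sum_{i\ne j}\big(|v_i-v_j|^{1+\gamma}+|v_i-v_j|^{2+\gamma}\big).
\end{equation}
When $\Psi=\phi(v)+\phi(v_*)$, the first term of \eqref{taylor} is also of order $|z|^2$. Thus
$$
\cA\phi(v,v_*)=\frac12\int_{\Sp}\big[\phi(v')+\phi(v_*')-\phi(v)-\phi(v_*)\big]B(v-v_*,\sigma)\dd\sigma
$$
satisfies
\begin{equation}\label{A}
|\cA\phi(v,v_*)|\le C\|D^2\phi\|_\infty|v-v_*|^{2+\gamma}.
\end{equation}
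Since $\gamma>-2$, it is continuous on the whole of $\rr^6$ and vanishes on the diagonal.

\vip
Fix $T>0$. For a c\`adl\`ag curve $(\mu_t)_{t\le T}$ of probability measures on $\rr^3$ with
$\sup_tm_2(\mu_t)<\infty$, define the residual
$$
R_\phi(\mu)=\sup_{t\le T}\Big|\langle\mu_t-f_0,\phi\rangle
-\int_0^t\langle\mu_s\otimes\mu_s,\cA\phi\rangle\dd s\Big| .
$$

\begin{defi}
Such a curve is a weak solution of \eqref{be} on $[0,T]$ starting from $f_0$ if it is weakly
continuous and $R_\phi(\mu)=0$ for all $\phi\in C^2_b(\rr^3)$.
\end{defi}

This notion goes back to Villani \cite{V98}. We use the following result,
\cite[Corollary 1.5 and Lemma 1.1]{FG}.

\begin{thm}[Fournier--Gu\'erin]\label{t:FG}
Assume \eqref{hyp} and let $p\in(3/(3+\gamma),\infty)$. At most one weak solution on $[0,T]$ starting
from $f_0$ belongs to $L^1([0,T];L^p(\rr^3))$.
\end{thm}

We take $p=3$, which is allowed because $\gamma>-2$. By \eqref{sob}, the solution $f$ of
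Theorem~\ref{main} belongs to this class.

\vip
Let $(\phi_m)_{m\ge1}$ be a dense sequence in $C^2_c(\rr^3)$ for the $C^2$ norm, and set
$$
R(\mu)=\sum_m2^{-m}\big(1\wedge R_{\phi_m}(\mu)\big),\qquad
d(g,\tilde g)=\sum_m2^{-m}\big(1\wedge|\langle g-\tilde g,\phi_m\rangle|\big).
$$
The distance $d$ metrizes the weak convergence of probability measures.

\begin{lemma}\label{l:det}
Let $\Lambda>0$, and let $\mu^N$ be deterministic curves as above, indexed by an infinite set of
integers $N$. Assume that
$$
\sup_{t\le T}m_2(\mu^N_t)\le\Lambda,\qquad \int_0^T\|\mu^N_t*\rho_N\|_{L^3}\dd t\le\Lambda,
\qquad R(\mu^N)\to0 .
$$
Then $\sup_{t\le T}d(\mu^N_t,f_t)\to0$.
\end{lemma}

\begin{proof}
The set $\cP_\Lambda$ of probability measures with $m_2\le\Lambda$ is weakly compact. On this set, the
map $g\mapsto\langle g\otimes g,\cA\phi\rangle$ is bounded and continuous, because $\cA\phi$ is
continuous and has subquadratic growth by \eqref{A}. For each $m$, the function
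$t\mapsto\langle\mu^N_t,\phi_m\rangle$ thus lies within $R_{\phi_m}(\mu^N)\to0$ of a function whose
Lipschitz constant is bounded in $N$. By Ascoli's theorem and a diagonal extraction, every subsequence
has a further subsequence that converges, uniformly for $d$, to a continuous curve $\mu$ in
$\cP_\Lambda$.

Dominated convergence gives $R_{\phi_m}(\mu)=0$ for all $m$. By \eqref{A} and density,
$R_\phi(\mu)=0$ for all $\phi\in C^2_c$. For $\phi\in C^2_b$, apply this to $\phi\,\chi(\cdot/n)$,
where $\chi\in C^\infty_c$ equals $1$ near $0$. The Hessians are bounded in $n$, so \eqref{A} lets us
send $n\to\infty$. Hence $\mu$ is a weak solution.

Finally, $\mu^N_t*\rho_N\to\mu_t$ weakly for each $t$. Lower semicontinuity of the norm and Fatou's
lemma give $\int_0^T\|\mu_t\|_{L^3}\dd t\le\Lambda$. So $\mu=f$ by Theorem~\ref{t:FG}.
\end{proof}

\section{The Kac $N$-particle system}\label{s:kac}

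\begin{thm}\label{t:kac}
For each $N\ge2$ there is an exchangeable Kac particle system with initial law $f_0^{\otimes N}$ such
that a.s.\ $|\bV^N_t|=|\bV^N_0|$ for all $t\ge0$, and $I_N(F^N_t)\le I(f_0)$ for all $t\ge0$.
\end{thm}

\begin{proof}
Here $N$ is fixed.

\vip
\emph{Step 1.} For $\e\in(0,1)$, define $B_\e$ by
$B_\e(z,\sigma)\sin\theta=(\e^2+|z|^2)^{\gamma/2}\beta(\theta)\mathbf{1}_{\{\theta>\e\}}$. We can write
$B_\e=\lambda\,a(|z|)\,k(\cos\theta)$, where $\lambda>0$ is a constant, $k$ is normalized as in
Section~\ref{s:fisher}, and
$$
a(r)=(1-\gamma^2/4)(1+r^2/\e^2)^{\gamma/2}
$$
satisfies \eqref{a}. The corresponding generator is bounded:
$$
\cL^\e_N=\frac{\lambda N}2(\bar P-\mathrm{Id}),\qquad \bar P=\frac1{N(N-1)}\sum_{i\ne j}P_{ij}.
$$
The associated jump process $\bV^\e$, started from $f_0^{\otimes N}$, is exchangeable and conserves
$|\bV^\e_t|$. Its law at time $t$ is
$$
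F^\e_t=\sum_{n\ge0}e^{-\lambda Nt/2}\frac{(\lambda Nt/2)^n}{n!}\,\bar P^nf_0^{\otimes N}.
$$
The operator $\bar P$ preserves symmetry. By Proposition~\ref{p:one} and convexity, it does not
increase $I$ on symmetric densities. Using convexity again, $I_N(F^\e_t)\le I(f_0)$.

\vip
\emph{Step 2.} Let $Z=V^{\e,i}_t-V^{\e,j}_t$ with $i\ne j$. Conservation of energy gives
$\E|Z|^2\le12$. Hardy's inequality \eqref{sob} in the variable $v_i$ gives
$\E|Z|^{-2}\le I_N(F^\e_t)\le I(f_0)$. Put $p=\min\{2,2/(2+\gamma)\}>1$, so that $p(1+\gamma)$ and
$p(2+\gamma)$ lie in $[-2,2]$. Since \eqref{LN} holds for $\cL^\e_N$ uniformly in $\e$,
\begin{equation}\label{ui}
\sup_{\e,t}\E|\cL^\e_N\Phi(\bV^\e_t)|^p<\infty\qquad\text{for all }\Phi\in C^2_b(\rdN).
\end{equation}

\emph{Step 3.} By \cite[Chapter 3, Theorems 9.1 and 9.4]{EK}, a family of c\`adl\`ag processes is tight
in the Skorokhod space if it satisfies two conditions on each bounded time interval. It must stay in a
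compact set with uniformly high probability, and each $C^2_b$ function of it must be a martingale plus
the time integral of a process bounded in $L^p$, for some $p>1$. These conditions follow from
$|\bV^\e_t|=|\bV^\e_0|$ and \eqref{ui}.

By Skorokhod's representation theorem, we may assume that $\bV^\e\to\bV^N$ a.s.\ along a sequence
$\e\to0$. Then $\bV^\e_t\to\bV^N_t$ a.s.\ for all $t$ outside a countable set $D\subset(0,\infty)$. The
limit is exchangeable. Conservation of energy and the bound on $I_N$ pass to the limit for $t\notin D$,
and then to all $t$ by right continuity and lower semicontinuity.

In particular $\bV^N_t$ has a density, so its $N$ velocities are a.s.\ distinct. Where they are
distinct, $\cL^\e_N\Phi\to\cL_N\Phi$ locally uniformly by \eqref{taylor}, and the limit is continuous.
Hence $\cL^\e_N\Phi(\bV^\e_s)\to\cL_N\Phi(\bV^N_s)$ almost everywhere on $\Omega\times[0,T]$, and in
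$L^1$ by \eqref{ui}. The martingales of $\bV^\e$ therefore converge in $L^1$ to $M^\Phi_t$ for
$t\notin D$. Testing against bounded continuous functions of the process at finitely many earlier times
outside $D$, and using right continuity, we see that $M^\Phi$ is a martingale.
\end{proof}

\begin{rk}\label{r:sde}
In \cite[Section 4]{FM} the particle system is written as a Poisson-driven stochastic differential
equation, solved in the weak sense through the martingale problem. The same standard passage applies
here. The bounds on $\E|Z|^{\pm2}$ hold for $\bV^N$, so the drift and the second moment of the jumps
are integrable in time. By \eqref{mp}, $\bV^N$ is a semimartingale whose characteristics are the drift
and the jump kernel of $\cL_N$ \cite[Theorem II.2.42]{JS}. Such a process has the law of a weak
solution of the equation with these coefficients \cite[Theorem III.2.26]{JS}.
\end{rk}

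\section{From the Kac system to the Boltzmann equation}\label{s:conv}

Let $\bV^N$ be given by Theorem~\ref{t:kac}, and write $\mu^N_t=\mu_{\bV^N_t}$. After discarding a null
set, $m_2(\mu^N_t)=m_2(\mu^N_0)$ for all $t$. This random variable has mean $3$.

\begin{prop}\label{p:conv}
For every $T>0$, $\sup_{t\le T}d(\mu^N_t,f_t)\to0$ in probability.
\end{prop}

\begin{proof}
\emph{Step 1.} We show that $\E R(\mu^N)\to0$. Let $\phi\in C^2_b(\rr^3)$ and
$\Phi(v)=\langle\mu_v,\phi\rangle$. Then
$\cL_N\Phi(v)=\frac N{N-1}\langle\mu_v\otimes\mu_v,\cA\phi\rangle$, so
$$
R_\phi(\mu^N)\le|\langle\mu^N_0-f_0,\phi\rangle|+\sup_{t\le T}|M^\Phi_t|
+\frac1{N-1}\int_0^T|\langle\mu^N_s\otimes\mu^N_s,\cA\phi\rangle|\dd s .
$$
The first term has mean $O(N^{-1/2})$ by independence, and the last has mean $O(N^{-1})$ by \eqref{A}.
Since \eqref{mp} also applies to $\Phi^2$, the predictable bracket of $M^\Phi$ is
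$\int_0^t\Gamma(\bV^N_s)\dd s$, where $\Gamma=\cL_N(\Phi^2)-2\Phi\cL_N\Phi$. By \eqref{h},
\begin{align*}
\Gamma(v)&=\frac1{2(N-1)}\sum_{i\ne j}\int_{\Sp}\big[\Phi(v'_{ij})-\Phi(v)\big]^2
B(v_i-v_j,\sigma)\dd\sigma\\
&\le\frac{C_\phi}{N^3}\sum_{i\ne j}|v_i-v_j|^{2+\gamma}\le\frac{C_\phi}N\big(1+m_2(\mu_v)\big).
\end{align*}
Doob's inequality gives $\E\sup_{t\le T}|M^\Phi_t|^2=O(N^{-1})$. Thus $\E R_\phi(\mu^N)\to0$ for each
$\phi$, and so $\E R(\mu^N)\to0$.

\vip
\emph{Step 2.} Put $r_N=N^{-1}+\E R(\mu^N)$, which tends to $0$, and
$$
X_N=m_2(\mu^N_0)+\int_0^T\|\mu^N_t*\rho_N\|_{L^3}\dd t+\frac{R(\mu^N)}{r_N}.
$$
By Lemma~\ref{l:L3} and Theorem~\ref{t:kac}, $\E X_N\le C_T:=4+T(C_0I(f_0)+1)$. Fix
$\e,\Lambda>0$. For $N$ large, the event
$$
\{X_N\le\Lambda\}\cap\Big\{\sup_{t\le T}d(\mu^N_t,f_t)>\e\Big\}
$$
is empty. Otherwise we could pick one sample path in it for infinitely many $N$, and these paths would
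contradict Lemma~\ref{l:det}. By Markov's inequality,
$$
\limsup_{N\to\infty}\PP\Big(\sup_{t\le T}d(\mu^N_t,f_t)>\e\Big)\le\frac{C_T}\Lambda .
$$
Since $\Lambda$ is arbitrary, the proof is complete.
\end{proof}

\section{Entropic propagation of chaos}\label{s:ent}

We need two classical facts about the quadratic Wasserstein distance $W_2$. Convergence for $W_2$ is
equivalent to weak convergence together with convergence of second moments \cite[Theorem 6.9]{V09}. If
$F$ and $G$ are probability densities on $\rr^n$ with finite second moments and finite Fisher
information, then their entropies are finite and satisfy the HWI inequality
\begin{equation}\label{hwi}
H(F)-H(G)\le W_2(F,G)\sqrt{I(F)} ,
\end{equation}
see \cite{OV} and \cite[Chapter 20]{V09}.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $t\ge0$. Write $\bV=\bV^N_t$, and let $\bZ$ be independent of $\bV$ with law $f_t^{\otimes N}$.
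Both $\mu_{\bV}$ and $\mu_{\bZ}$ tend weakly to $f_t$ in probability, the former by
Proposition~\ref{p:conv}. By the law of large numbers, $m_2(\mu_{\bV})=m_2(\mu^N_0)$ and
$m_2(\mu_{\bZ})$ tend to $3=m_2(f_t)$ in $L^1$. Hence $W_2^2(\mu_{\bV},\mu_{\bZ})$ tends to $0$ in
probability. It is bounded by the uniformly integrable sequence $2m_2(\mu_{\bV})+2m_2(\mu_{\bZ})$, so
$$
w_N:=\E W_2^2(\mu_{\bV},\mu_{\bZ})\to0 .
$$

Choose a permutation $\pi=\pi(\bV,\bZ)$ with
$W_2^2(\mu_{\bV},\mu_{\bZ})=N^{-1}\sum_i|V_i-Z_{\pi(i)}|^2$, and let $\tau$ be an independent uniform
permutation. Then $\pi\tau$ is also uniform and independent of $(\bV,\bZ)$. The vectors
$(V_{\tau(i)})_i$ and $(Z_{\pi\tau(i)})_i$ thus have laws $F^N_t$ and $f_t^{\otimes N}$, and
$$
\E|V_{\tau(i)}-Z_{\pi\tau(i)}|^2=w_N\qquad\text{for every }i .
$$
This coupling shows that the $\ell$-particle marginal of $F^N_t$ is within $\sqrt{\ell w_N}$ of
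$f_t^{\otimes\ell}$ for $W_2$. So $(F^N_t)$ is $f_t$-chaotic. It also gives
$W_2^2(F^N_t,f_t^{\otimes N})\le Nw_N$. Both of these densities have Fisher information at most
$NI(f_0)$. Applying \eqref{hwi} in both directions and dividing by $N$, we obtain
$$
|H_N(F^N_t)-H(f_t)|\le\sqrt{I(f_0)\,w_N}\to0 . \qedhere
$$
\end{proof}

\begin{rk}
The existence of $f$ is part of the setting of Theorem~\ref{main}, but the argument also provides it.
The events $\{X_N\le2C_T\}$ are nonempty, and the proof of Lemma~\ref{l:det} extracts from them a weak
solution in $L^1([0,T];L^3)$. By Theorem~\ref{t:FG}, these solutions define a single global one $f$,
and Proposition~\ref{p:conv} uses nothing else about it. Then $f_t$ is the weak limit of the first
marginal of $F^N_t$, whose Fisher information is at most $I_N(F^N_t)$ by Cauchy--Schwarz. So
$I(f_t)\le I(f_0)$. Truncating the test functions $v$ and $|v|^2$ as in Lemma~\ref{l:det} gives
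\eqref{norm}. Restarting from $f_s$ and using uniqueness gives $I(f_t)\le I(f_s)$ for $t\ge s$.
Finally, Rellich's theorem for $\sqrt{f_t}$ and the bound on $m_2$ turn weak continuity into continuity
in $L^1$.
\end{rk}

\end{document}
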